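\documentclass[12pt,a4paper,reqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\charf}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\poisson}{Poisson}

\title{Short proofs of the speed bounds for infection\\ among biased random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An infection spreads on contact, without recovery, in a Poisson system of independent biased random walks on $\Z^{d}$. Baldasso and Stauffer proved that it is carried along by the bias when the density is small, and that it advances linearly against the bias when the density is large. We give short self-contained proofs of both theorems. The first follows from a differential inequality. The second, originally obtained from multiscale renormalization and a decoupling inequality, follows from a union bound along a fixed sparse set of times. This argument also improves the error probability at large density from $\exp\{-c(\log t)^{1+\Delta}\}$ to $e^{-\sqrt{t}}$. The power of $t$ is optimal in dimension one.
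\end{abstract}

\section{Introduction}

We study the infection model of Baldasso and Stauffer~\cite{bs}. Fix a density $\rho>0$ and a probability distribution $p(\cdot)$ on the $2d$ neighbors $\pm e_{1},\dots,\pm e_{d}$ of the origin in $\Z^{d}$. Each site starts with an independent $\poisson(\rho)$ number of particles, and together these particles form the \emph{cloud}. One extra particle starts at the origin and is infected. All particles move independently, jumping at rate one with increments of law $p(\cdot)$. A particle that occupies the same site as an infected one becomes infected at once and stays so forever.

Write $\xi_{t}(x)$ for the number of infected particles at site $x$ at time $t$. We compare the front of the infection with the drift of a single particle, that is,
\[
r_{t}=\sup\{\langle x,e_{1}\rangle:\xi_{t}(x)>0\} \qquad \text{with} \qquad v_{1}=p(e_{1})-p(-e_{1}).
\]
The case of interest is $v_{1}<0$, where the particles drift to the left while new infections push the front to the right. Our purpose is to give simple proofs of the two main theorems of~\cite{bs}. The first says that the drift wins at small density.

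\begin{teo}\label{t:small}
Let $\delta\in(0,2]$ and $\rho\leq\delta^{2}/32$. Then, for all $t\geq0$,
\[
\P_{\rho}\left[r_{t}\geq(v_{1}+\delta)t\right]\leq2e^{-\delta^{2}t/8}.
\]
\end{teo}

The event shrinks as $\delta$ grows, so the restriction $\delta\leq2$ loses nothing. Taking $c=8/\delta^{2}$ gives the bound $ce^{-t/c}$ of~\cite[Theorem~1.1]{bs}. We also recover local extinction~\cite[Corollary~1.2]{bs}.

\begin{cor}\label{c:small}
If $v_{1}<0$ and $\rho\leq v_{1}^{2}/32$, then almost surely every site receives only finitely many visits from infected particles.
\end{cor}

The second theorem says that at large density the front moves to the right, whatever the drift.

\begin{teo}\label{t:large}
Assume that $p(e_{1})>0$. For every $a>0$ there exist $\rho_{+}=\rho_{+}(p(\cdot),a)$ and $t_{0}=t_{0}(p(\cdot),a)$ such that, for all $\rho\geq\rho_{+}$ and $t\geq t_{0}$,
\[
\P_{\rho}\left[r_{t}\leq at\right]\leq e^{-\sqrt{t}}.
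\]
\end{teo}

This contains~\cite[Theorem~1.3]{bs}, which gives the bound $\exp\{-c(\log t)^{1+\Delta}\}$ for some positive $a$, $c$ and $\Delta$. In dimension one, $\sqrt{t}$ cannot be replaced by a function of larger order (Remark~\ref{r:sharp}). The proof also shows that the infection keeps returning to every site (Remark~\ref{r:local}).

\bigskip

\textbf{Proof overview.} For Theorem~\ref{t:small} we give an infected particle at $x$ the weight $e^{\theta\langle x,e_{1}\rangle}$ and differentiate the expected total weight. A particle that is still healthy has had no effect on the infection. Hence, on average, an infected particle sees at most $\rho$ healthy particles at any site, and the differential inequality closes.

For Theorem~\ref{t:large} we follow one infected particle at a time. At each integer time we look for a particle at our current site that moves $K$ steps to the right during the next unit of time, where $K$ is a large constant. If there is one, we switch to it. This produces a fast path as long as the search succeeds at least half of the time.

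\bigskip

\textbf{Open points along paths.} Fix an integer $K\geq1$. Call $(x,j)\in\Z^{d}\times\N_{0}$ \emph{open} if some particle of the cloud is at $x$ at time $j$ and at $x+Ke_{1}$ at time $j+1$. Call it \emph{closed} otherwise. Since the path described above depends on the cloud, we control all paths at once. Throughout, $|\cdot|$ is the $\ell^{1}$ norm.

\begin{teo}\label{t:paths}
Assume that $p(e_{1})>0$ and fix integers $K,R\geq1$. There exist $\rho_{+}=\rho_{+}(p(\cdot),K,R)$ and $n_{0}=n_{0}(d,R)$ such that, for $\rho\geq\rho_{+}$ and $n\geq n_{0}$, the following holds with probability at least $1-e^{-2\sqrt{n}}$. For every sequence $y_{0},\dots,y_{n}$ in $\Z^{d}$ with
\begin{equation}\label{e:length}
y_{0}=0 \qquad \text{and} \qquad \sum_{j=0}^{n-1}|y_{j+1}-y_{j}|\leq Rn,
\end{equation}
at least half of the points $(y_{j},j)$, $0\leq j<n$, are open.
\end{teo}

\textbf{Proof overview of Theorem~\ref{t:paths}.} A direct union bound fails. There are exponentially many paths, whereas in dimension one a path can avoid all particles at a cost that is only exponential in $\sqrt{n}$. We therefore observe a path at just $m\asymp\sqrt{n}$ times, separated by the gaps
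\[
1,\ 8,\ 1,\ 64,\ 1,\ 8,\ 1,\ 512,\ 1,\ 8,\ 1,\ 64,\ \dots
\]
truncated at $m^{3/2}$. Long gaps are frequent enough that few particles are observed twice, so each closed point costs a factor $e^{-c\rho}$. They are also rare enough that their geometric mean is bounded, so the observed positions have in effect only $C^{m}$ possible values. Finally, by averaging, a path with many closed points shows many of them on some translate of this pattern. For large $\rho$, the cost beats the number of possibilities.

\bigskip

\textbf{Related works.} Kesten and Sidoravicius~\cite{ks} proved linear growth of the infection for unbiased walks at every density. Their upper bound is a first moment count of genealogical paths, which~\cite{bs} refines to treat small density. That count also rests on the fact that healthy particles have intensity at most $\rho$. Our Lemma~\ref{l:healthy} is an averaged form of this fact, and it lets us dispense with the enumeration of paths.

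The lower bound of~\cite{ks} is reduced to showing that a distinguished infected path often meets other particles. Blondel, Hil\'ario, dos Santos, Sidoravicius and Teixeira~\cite{bhsst} use a reduction of the same kind for random walks on random walks and for a discrete-time infection, with error bounds $\exp\{-c(\log t)^{3/2}\}$. Section~\ref{s:large} follows this strategy. In these two papers, as in~\cite{bs}, in the Lipschitz surface method of Gracar and Stauffer~\cite{gs}, and in recent work on the zero-range process~\cite{bho}, the correlations of the cloud are handled by multiscale renormalization. Our contribution is the direct proof of Theorem~\ref{t:paths}, which needs no induction on scales, no sprinkling and no decoupling inequality. It does use the Poisson structure of the cloud and the large density in an essential way.

The closest precedent for that proof is R\'ath's short proof of the phase transition for the vacant set of random interlacements~\cite{rath}, which builds on the tree embeddings of Sznitman~\cite{sznitman}. R\'ath extracts from a vacant crossing a Cantor-like set whose entropy and capacity are both proportional to its size, and we borrow this idea. Our paths are closed only at a fraction of their points. For this reason we fix the Cantor-like set of times in advance and average over its translates. The order $\sqrt{t}$ in dimension one is familiar from the survival probability of a walk among moving traps, computed by Drewitz, G\"artner, Ram\'irez and Sun~\cite{dgrs}.

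\section{Basic definitions}\label{s:definitions}

Let $P_{x}$ be the law of the right-continuous random walk started at $x$, and let $q_{t}(x)=P_{0}[w(t)=x]$. As in~\cite{bhsst}, we view the cloud as a Poisson point process $\Pi$ on the space of trajectories. Its intensity is $\rho\mu$, where $\mu=\sum_{x\in\Z^{d}}P_{x}$. By translation invariance and the Markov property, for $0\leq s<t$,
\begin{equation}\label{e:mu}
\mu[w(s)=x]=1 \qquad \text{and} \qquad \mu[w(s)=x,\ w(t)=y]=q_{t-s}(y-x).
\end{equation}
We write $\P_{\rho}$ and $\E_{\rho}$ for the joint law of $\Pi$ and the extra particle, and for the corresponding expectation.

We use two standard properties of a Poisson point process $\Pi$ with $\sigma$-finite intensity $\nu$. A set $A$ contains no point of $\Pi$ with probability $e^{-\nu(A)}$. Moreover, for measurable $F\geq0$, the Mecke equation~\cite[Theorem~4.1]{lp} states that
\begin{equation}\label{e:mecke}
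\E\Big[\sum_{w\in\Pi}F(w,\Pi)\Big]=\int\E\big[F(w,\Pi+\delta_{w})\big]\,\nu(dw).
\end{equation}

\subsection{Infection chains}

A \emph{chain up to time $t$} is a finite sequence of particles $X_{0},\dots,X_{k}$, starting with the extra particle, for which there are times $0\leq t_{1}\leq\dots\leq t_{k}\leq t$ with $X_{i-1}(t_{i})=X_{i}(t_{i})$ for $1\leq i\leq k$. A particle is infected at time $t$ exactly when it belongs to such a chain. This is the description of the infection by genealogical paths used in~\cite{ks,bs}.

\section{The small density case: proof of Theorem~\ref{t:small}}\label{s:small}

Let $\zeta_{t}(y)$ be the number of healthy particles at $y$ at time $t$. To avoid questions of integrability, we first consider the \emph{truncated system}, in which only the particles starting in $[-L,L]^{d}$ are kept. Its cloud is a Poisson point process with finite intensity $\nu\leq\rho\mu$.

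\begin{lemma}\label{l:healthy}
In the truncated system, $\E_{\rho}[\xi_{t}(x)\zeta_{t}(y)]\leq\rho\,\E_{\rho}[\xi_{t}(x)]$ for all $x,y\in\Z^{d}$ and $t\geq0$.
\end{lemma}

\begin{proof}
Condition on the extra particle and apply~\eqref{e:mecke} to
\[
F(w,\Pi)=\xi_{t}(x)\,\charf{\{w(t)=y,\ w\text{ is healthy at time }t\}}.
\]
If the added trajectory $w$ is healthy at time $t$, then it belongs to no chain up to time $t$, so deleting it does not change $\xi_{t}$. Hence $F(w,\Pi+\delta_{w})\leq\xi_{t}(x)\charf{\{w(t)=y\}}$, with $\xi_{t}$ now computed from $\Pi$. The claim follows because $\nu[w(t)=y]\leq\rho$ by~\eqref{e:mu}.
\end{proof}

Fix $\theta\in(0,1]$ and set $h(x)=e^{\theta\langle x,e_{1}\rangle}$ and $W_{t}=\sum_{x}h(x)\xi_{t}(x)$.

\begin{prop}\label{p:moment}
For all $\rho>0$ and $t\geq0$,
\[
\E_{\rho}[W_{t}]\leq(1+\rho)\exp\big\{(\theta v_{1}+\theta^{2}+4\rho)t\big\}.
\]
\end{prop}

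\begin{proof}
Chains are finite, so the value of $W_{t}$ in the truncated system increases to its value in the full system as $L\to\infty$. It thus suffices to treat the truncated system, which is a Markov jump process. Two kinds of jump affect $W_{t}$.
\begin{itemize}
\item At rate $p(z)\xi_{t}(x)$, an infected particle jumps from $x$ to $x+z$. This changes $W_{t}$ by $h(x)\big(h(z)-1+h(z)\zeta_{t}(x+z)\big)$.
\item At rate $p(z)\zeta_{t}(x-z)$, a healthy particle jumps from $x-z$ to $x$. This changes $W_{t}$ by $h(x)\charf{\{\xi_{t}(x)>0\}}\leq h(x)\xi_{t}(x)$.
\end{itemize}
If $N$ is the total number of particles, the absolute changes weighted by their rates sum to at most $8NW_{t}$. Summing $h$ over all particles, infected or not, gives $\E_{\rho}[NW_{t}]\leq e^{L+2t}\E_{\rho}[N^{2}]<\infty$. So Dynkin's formula applies and $t\mapsto\E_{\rho}[W_{t}]$ is absolutely continuous. With $\phi=\sum_{z}p(z)h(z)$, Lemma~\ref{l:healthy} gives, for almost every $t$,
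\begin{align*}
\frac{d}{dt}\E_{\rho}[W_{t}] &\leq\sum_{x,z}p(z)h(x)\,\E_{\rho}\Big[\xi_{t}(x)\big(h(z)-1+h(z)\zeta_{t}(x+z)+\zeta_{t}(x-z)\big)\Big]\\
&\leq(\phi-1+\rho\phi+\rho)\,\E_{\rho}[W_{t}].
\end{align*}
Since $e^{u}\leq1+u+u^{2}$ for $|u|\leq1$, we have $\phi\leq1+\theta v_{1}+\theta^{2}\leq3$. It remains to integrate, starting from $\E_{\rho}[W_{0}]=1+\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:small}]
Take $\theta=\delta/2$. By Markov's inequality and Proposition~\ref{p:moment},
\[
\P_{\rho}\left[r_{t}\geq(v_{1}+\delta)t\right]\leq e^{-\theta(v_{1}+\delta)t}\,\E_{\rho}[W_{t}]\leq(1+\rho)e^{(4\rho-\delta^{2}/4)t}\leq2e^{-\delta^{2}t/8}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:small}]
With $\theta=|v_{1}|/2$, Proposition~\ref{p:moment} gives $\E_{\rho}[W_{t}]\leq2e^{-v_{1}^{2}t/8}$. Each visit to $x$ ends with a jump out of $x$. The expected number of such jumps made by infected particles is $\int_{0}^{\infty}\E_{\rho}[\xi_{t}(x)]\,dt\leq h(x)^{-1}\int_{0}^{\infty}\E_{\rho}[W_{t}]\,dt<\infty$.
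\end{proof}

\section{Open points along paths}\label{s:paths}

In this section we prove Theorem~\ref{t:paths}. Let $M$ be a power of two and $m=M^{2}$. Define the gaps and the observation times by
\[
g_{i}=\gcd(i,M)^{3}, \qquad \tau_{0}=0, \qquad \tau_{i}=g_{1}+\dots+g_{i} \qquad (1\leq i\leq m).
\]
We need three elementary properties of these times, which are checked in Subsection~\ref{ss:times}.

\begin{lemma}\label{l:times}
The following bounds hold.
\begin{enumerate}[\upshape(a)]
\item $\tau_{m}\leq2m^{2}$.
\item $g_{1}g_{2}\cdots g_{m}\leq8^{m}$.
\item $\sum_{j=i+1}^{m}(\tau_{j}-\tau_{i})^{-1/2}\leq12$ for every $i$.
\end{enumerate}
\end{lemma}

Property (c) makes closed points at these times about as costly as independent ones, wherever they lie in space.

\begin{lemma}\label{l:closed}
There exists $\kappa=\kappa(p(\cdot),K)>0$ such that, for all $M$, all $s\in\N_{0}$, all $x_{1},\dots,x_{m}\in\Z^{d}$ and all $I\subset\{1,\dots,m\}$,
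\[
\P_{\rho}\big[(x_{i},s+\tau_{i})\text{ is closed for all }i\in I\big]\leq e^{-\kappa\rho\,\#I}.
\]
\end{lemma}

\begin{proof}
Assume that $I\neq\emptyset$, and let $A_{i}$ be the set of trajectories that are at $x_{i}$ at time $s+\tau_{i}$ and at $x_{i}+Ke_{1}$ one unit of time later. The probability in question equals $\exp\{-\rho\mu(\bigcup_{i\in I}A_{i})\}$. Put $\alpha=q_{1}(Ke_{1})>0$ and $\beta=p(e_{1})^{-1/2}$. By~\eqref{e:mu} and the bound $q_{t}(x)\leq\beta t^{-1/2}$ of Lemma~\ref{l:kernel},
\begin{equation}\label{e:moments}
\alpha\leq\mu(A_{i})\leq1 \qquad \text{and} \qquad \mu(A_{i}\cap A_{j})\leq\beta(\tau_{j}-\tau_{i})^{-1/2} \quad \text{for } i<j.
\end{equation}
Let $f=\sum_{i\in I}\charf{A_{i}}$. Then $\int f\,d\mu\geq\alpha\,\#I$, and $\int f^{2}\,d\mu\leq(1+24\beta)\,\#I$ by Lemma~\ref{l:times}(c). The Cauchy--Schwarz inequality yields
\[
\mu\Big(\bigcup_{i\in I}A_{i}\Big)\geq\frac{\big(\int f\,d\mu\big)^{2}}{\int f^{2}\,d\mu}\geq\frac{\alpha^{2}}{1+24\beta}\,\#I. \qedhere
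\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:paths}]
Given $n\geq8$, choose the power of two $M$ so that $8m^{2}\leq n<128m^{2}$. Then $m\geq\sqrt{n}/12$, and $\tau_{m}\leq n/4$ by Lemma~\ref{l:times}(a). Set
\[
B=36+\log(2\cdot24^{d}), \qquad \lambda=4(B+R), \qquad \rho_{+}=\lambda/\kappa.
\]
Let $\chi(x,j)$ be the indicator that $(x,j)$ is closed. For $s\in\N_{0}$ and $x_{0},\dots,x_{m}\in\Z^{d}$, define a score that rewards closed points and penalizes displacement:
\[
H_{s}(x_{0},\dots,x_{m})=\sum_{i=1}^{m}\left(\lambda\chi(x_{i},s+\tau_{i})-\frac{|x_{i}-x_{i-1}|}{g_{i}}\right).
\]

\emph{Step 1: a path with many closed points produces a high score.} Suppose that $y_{0},\dots,y_{n}$ satisfies~\eqref{e:length} and that more than $n/2$ of the points $(y_{j},j)$, $0\leq j<n$, are closed. Fix $i\in\{1,\dots,m\}$ and let $s$ range over $0\leq s<n-\tau_{m}$. Then $s+\tau_{i}$ takes all but $\tau_{m}\leq n/4$ of the values $0,\dots,n-1$. Also, any given step of the path lies between times $s+\tau_{i-1}$ and $s+\tau_{i}$ for at most $g_{i}$ values of $s$. Therefore
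\[
\sum_{s}\chi(y_{s+\tau_{i}},s+\tau_{i})\geq\frac{n}{4} \qquad \text{and} \qquad \sum_{s}\frac{|y_{s+\tau_{i}}-y_{s+\tau_{i-1}}|}{g_{i}}\leq Rn.
\]
Summing over $i$ gives $\sum_{s}H_{s}(y_{s+\tau_{0}},\dots,y_{s+\tau_{m}})\geq(\lambda/4-R)mn=Bmn$, and this sum has at most $n$ terms. Hence
\begin{equation}\label{e:witness}
H_{s}(x_{0},\dots,x_{m})\geq Bm \quad \text{for some } 0\leq s<n \text{ and some } x_{0},\dots,x_{m} \text{ with } |x_{0}|\leq Rn.
\end{equation}

\emph{Step 2: high scores are unlikely.} Let $\rho\geq\rho_{+}$. Use $e^{\lambda\chi}\leq1+e^{\lambda}\chi$, expand the product and apply Lemma~\ref{l:closed} to get
\[
\E_{\rho}\Big[\prod_{i=1}^{m}e^{\lambda\chi(x_{i},s+\tau_{i})}\Big]\leq\sum_{I\subset\{1,\dots,m\}}e^{(\lambda-\kappa\rho)\#I}\leq2^{m}.
\]
For $g\geq1$ we have $\sum_{z\in\Z^{d}}e^{-|z|/g}=\big(1+\frac{2}{e^{1/g}-1}\big)^{d}\leq(3g)^{d}$. So for fixed $s$ and $x_{0}$, Lemma~\ref{l:times}(b) gives
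\[
\sum_{x_{1},\dots,x_{m}}\E_{\rho}\big[e^{H_{s}(x_{0},\dots,x_{m})}\big]\leq2^{m}\prod_{i=1}^{m}(3g_{i})^{d}\leq(2\cdot24^{d})^{m}=e^{(B-36)m}.
\]
By Markov's inequality and a union bound over $s$ and $x_{0}$, the event~\eqref{e:witness} has probability at most
\[
n(2Rn+1)^{d}e^{-36m}\leq n(2Rn+1)^{d}e^{-3\sqrt{n}}.
\]
This is at most $e^{-2\sqrt{n}}$ once $n\geq n_{0}(d,R)$.
\end{proof}

\subsection{The observation times}\label{ss:times}

\begin{proof}[Proof of Lemma~\ref{l:times}]
Each divisor $b$ of $M$ is a power of two and divides exactly $m/b$ of the integers $1,\dots,m$. Parts (a) and (b) follow from
\[
\tau_{m}\leq\sum_{b\mid M}\frac{m}{b}\,b^{3}\leq2mM^{2} \qquad \text{and} \qquad \sum_{i=1}^{m}\log_{2}\gcd(i,M)=\sum_{b\mid M,\ b\geq2}\frac{m}{b}\leq m.
\]
For (c), write $\ell=j-i$. If $\ell\leq M$, the power of two in $(\ell/2,\ell]$ divides both $M$ and one of the integers $i+1,\dots,j$. Hence $\tau_{j}-\tau_{i}\geq\ell^{3}/8$. If $\ell>M$, at least $\ell/(2M)$ of these integers are multiples of $M$, and each contributes a gap $M^{3}$. Hence $\tau_{j}-\tau_{i}\geq\ell m/2$. The sum in (c) is thus at most
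\[
\sqrt{8}\sum_{\ell\geq1}\ell^{-3/2}+\sqrt{2/m}\sum_{\ell=1}^{m}\ell^{-1/2}\leq3\sqrt{8}+\sqrt{8}<12. \qedhere
\]
\end{proof}

\section{The large density case}\label{s:large}

\begin{proof}[Proof of Theorem~\ref{t:large}]
Fix an integer $K>4a+6$, set $R=K+3$, and take $\rho_{+}$ and $n_{0}$ from Theorem~\ref{t:paths}. Let $\rho\geq\rho_{+}$, $t\geq n_{0}$ and $n=\lfloor t\rfloor$. Label the particles at time zero.

We define particles $Z_{0},Z_{1},\dots$ and write $Y_{j}=Z_{j}(j)$. Let $Z_{0}$ be the extra particle. If $(Y_{j},j)$ is open, let $Z_{j+1}$ be the particle of the cloud with the smallest label among those that are at $Y_{j}$ at time $j$ and at $Y_{j}+Ke_{1}$ at time $j+1$. If $(Y_{j},j)$ is closed, let $Z_{j+1}=Z_{j}$. In both cases $Z_{j+1}(j)=Z_{j}(j)$. So $Z_{0},\dots,Z_{n}$ is a chain, and $Z_{n}$ is infected at time $t$.

Let $N_{j}$ be the number of jumps of $Z_{j}$ during $(j,j+1]$. The label of $Z_{j}$ and the variables $N_{0},\dots,N_{j-1}$ are determined by the history of the system up to time $j$. By the Markov property, $N_{j}$ is $\poisson(1)$ and independent of that history. Hence $N=N_{0}+\dots+N_{n}$ is $\poisson(n+1)$, and
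\[
\P_{\rho}[N>3n]\leq e^{-3n}\,\E_{\rho}[e^{N}]=e^{(e-1)(n+1)-3n}\leq e^{2-n}.
\]

Suppose that $N\leq3n$ and that the event of Theorem~\ref{t:paths} occurs. The step $Y_{j+1}-Y_{j}$ equals $Ke_{1}$ if $(Y_{j},j)$ is open, and has norm at most $N_{j}$ otherwise. Thus $Y_{0},\dots,Y_{n}$ satisfies~\eqref{e:length}, and so at least $n/2$ of its steps equal $Ke_{1}$. Since also $|Z_{n}(t)-Y_{n}|\leq N_{n}$, we obtain
\[
r_{t}\geq\langle Z_{n}(t),e_{1}\rangle\geq\frac{Kn}{2}-N\geq\Big(\frac{K}{2}-3\Big)n>2an\geq at.
\]
Therefore $\P_{\rho}[r_{t}\leq at]\leq e^{2-n}+e^{-2\sqrt{n}}$, which is at most $e^{-\sqrt{t}}$ for large $t$.
\end{proof}

We end with two remarks that are not needed for the theorems above.

\begin{remark}[Optimality in dimension one]\label{r:sharp}
Let $d=1$ and $a>v_{1}$. Let $X$ be the extra particle and $S$ an independent copy of it. Given $X$, no particle of the cloud meets $X$ by time $t$ with probability $e^{-\rho G}$, where $G$ is the conditional expectation of the number of sites visited by $X-S$ during $[0,t]$. Now $X-S$ is a symmetric simple random walk of rate two, so Doob's inequality gives $\E_{\rho}[G]\leq1+4\sqrt{2t}$. For large $t$, the events $\{G\leq4\E_{\rho}[G]\}$ and $\{X(t)\leq at\}$ have probabilities at least $3/4$ and $1/2$, respectively. Hence
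\[
\P_{\rho}[r_{t}\leq at]\geq\tfrac{1}{4}\exp\big\{-4\rho(1+4\sqrt{2t})\big\}.
\]
\end{remark}

\begin{remark}[Local survival]\label{r:local}
Suppose, as in~\cite{bs}, that $p(\cdot)$ charges all $2d$ neighbors. Then, for large $\rho$, almost surely every site is infected at arbitrarily large times.

To see this, take $K=16$ and redefine $(x,j)$ to be open if, for \emph{every} $z$ with $|z|\leq K$, some particle of the cloud is at $x$ at time $j$ and at $x+z$ at time $j+1$. Once a missing displacement is prescribed at each closed point, \eqref{e:moments} holds with $\alpha=\min_{|z|\leq K}q_{1}(z)$. There are at most $(2K+1)^{d\,\#I}$ prescriptions, so Lemma~\ref{l:closed} holds for large $\rho$ with a smaller $\kappa$. Theorem~\ref{t:paths} then follows as before.

Fix a site $u$ and, at each open point, switch to a particle that brings $Y_{j+1}$ as close to $u$ as possible. By the Borel--Cantelli lemma, for all large $n$ we have $N\leq3n$ and at least $n/2$ open points along the path. If $Y_{j}\neq u$ for all $j\in[n/4,n]$, then at least $n/4$ steps reduce the distance to $u$ by $K$, and the others increase it by at most $N$ in total. This gives $0\leq|Y_{n}-u|\leq|u|+3n-4n$, which is impossible for $n>|u|$.
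\end{remark}

\appendix

\section{A bound on transition probabilities}

\begin{lemma}\label{l:kernel}
If $p(e_{1})>0$, then $q_{t}(x)\leq(p(e_{1})t)^{-1/2}$ for all $t>0$ and $x\in\Z^{d}$.
\end{lemma}

\begin{proof}
The number of jumps equal to $e_{1}$ up to time $t$ is Poisson with mean $u=p(e_{1})t$, and it is independent of the other jumps. Conditioning on the latter shows that $q_{t}(x)\leq\max_{k}e^{-u}u^{k}/k!$. The claim is trivial for $u<1$. For $u\geq1$, the maximum is attained at $k=\lfloor u\rfloor\geq u/2$, and Stirling's formula gives $e^{-u}u^{k}/k!\leq e^{-k}k^{k}/k!\leq(2\pi k)^{-1/2}\leq u^{-1/2}$.
\end{proof}

\end{document}
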